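# Model-free certification of pooled confidence regions for quantiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pooling samples through a model, such as the density ratio model (DRM), shortens confidence regions for quantiles, but their coverage then rests on the model. We show that with many populations the gain can be kept and the assumption dropped. Take any rule that forms confidence regions from $n$ observations per population. With $k$ further observations from each of $m$ populations, we estimate how far its individual frequentist coverage probabilities fall short of the nominal level. The estimate is consistent uniformly over all rules and all continuous distributions if $k\min(k,\log m)/n\to\infty$. This permits $k=o(n)$ whenever $m,n\to\infty$. For any distributions, the resulting regions have nearly nominal coverage for all but an arbitrarily small fraction of the populations. When the model is correct, they agree to first order with the model-based regions. Under a DRM with an unknown base distribution, they can attain the parametric length. Conversely, some rules admit no such certification when $k\min(k,\log^2m)/n\to0$.

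## 1. Introduction

Consider independent samples from distributions $G_1,\ldots,G_m$ whose quantiles are of interest. The DRM of Anderson (1979) links them by
$$
dG_r(x)\propto\exp\{\theta_r^\top q(x)\}\,dG_0(x), \tag{1}
$$
with a known basis $q$ and an unspecified base distribution $G_0$. Chen and Liu (2013) showed that the empirical likelihood estimators under (1) improve on the sample quantiles. Zhang, Zhu and Chen (2021) established a chi-square limit for the empirical likelihood ratio test (ELRT) statistic for quantiles. Zhang and Chen (2023) showed that a much larger second sample yields parametric efficiency.

These results require the model to be true. A misspecified DRM gives biased inference (Fokianos and Kaimi, 2006), and Zhang, Zhu and Chen note that the most suitable basis is unknown in applications. Learning the basis (Zhang and Chen, 2022) leaves the model itself as an assumption. A preliminary test of fit does not restore uniform coverage (Leeb and Pötscher, 2005). The underlying question is whether one can have the efficiency of pooling without depending on the pooling model.

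The empirical Bayes literature gives partial answers. The intervals of Armstrong, Kolesár and Plagborg-Møller (2022), Kim and Sen (2026) and Xie (2026) avoid a parametric prior, working with a Gaussian or approximately Gaussian likelihood. They control coverage averaged over populations, a criterion that allows a fixed fraction of populations to be covered poorly. Yu and Hoff (2018) retain individual coverage under normal sampling. Ignatiadis et al. (2023) dispense with the likelihood by holding out one replicate, but treat point estimation of means.

Checking individual coverage without a model appears to require several complete samples from each population. One sample reveals a single outcome of the procedure. It does not separate 95% coverage everywhere from perfect coverage for 95% of the populations and none for the rest. Repeated outcomes identify higher moments of the coverage probabilities (Tian, Kong and Valiant, 2017; Lee, Barber and Willett, 2023), but this route uses $jn$ observations for the $j$th moment. For a single data set, Luo and Barber (2024) show that assumption-free black-box evaluation of an algorithm requires many times its training size.

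We prove that $n+o(n)$ observations per population suffice, however slowly $m$ grows. The procedure being checked need not be smooth, stable or asymptotically normal. The main step obtains all moments of its coverage probability from one short path along which observations are replaced.

The proofs use several classical ideas. We rely on the decomposition of Hoeffding (1948) and Efron and Stein (1981), and on Chebyshev extrapolation as in Linial and Nisan (1990). Our polynomial approximation of a step follows Diakonikolas et al. (2010). The lower bound adapts moment matching for unseen species (Wu and Yang, 2019).

Section 2 formulates the problem and the procedure. Section 3 gives the main results, Section 4 applies them to the DRM, and Section 5 gives the lower bound. The proofs are in Appendices A and B.

## 2. Research problem and proposed approach

We observe $m\ge2$ independent units. Unit $r$ supplies $N=n+k$ i.i.d. observations from a distribution $P_r$ on $\mathbb R^p$, where $1\le k\le n$. The first $l$ coordinates have distribution functions $G_{r1},\ldots,G_{rl}$. For fixed levels $\tau_1,\ldots,\tau_l\in(0,1)$, the parameter is
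$$
\xi_r=(\xi_{r1},\ldots,\xi_{rl}),\qquad \xi_{ra}=\inf\{x:G_{ra}(x)\ge\tau_a\}.
$$
When $p=l=1$, a unit is one population. A unit may also be a group of linked populations, such as the annual income distributions of one region. Repeating a coordinate gives several quantiles of one population. We fix $\alpha\in(0,1/2]$.

Let $S_r$ contain the first $n$ observations of unit $r$; the other $k$ are called *spare*. Write $S=(S_1,\ldots,S_m)$, and let $S_{-r}$ omit $S_r$. A *rule* is a collection of regions $C_r=C_r(S)\subset\mathbb R^l$. Each region may use the samples of all units.

We measure undercoverage by
$$
\mathcal E(C)=\frac1m\sum_{r=1}^m\{\Pr(\xi_r\notin C_r)-\alpha\}_+ .
$$
Overcoverage of one unit cannot offset undercoverage of another. If $\mathcal E(C)\le\varepsilon$, then all but $\sqrt\varepsilon\,m$ units have frequentist coverage at least $1-\alpha-\sqrt\varepsilon$. We also use the conditional version
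$$
\mathcal E^*(C)=\frac1m\sum_{r=1}^m\mathbb E(c_r-\alpha)_+,\qquad c_r=\Pr(\xi_r\notin C_r\mid S_{-r}).
$$
The two coincide when each $C_r$ depends only on $S_r$.

The rank of $x\in\mathbb R^l$ in coordinate $a$ is the number of observations in $S_r$ whose $a$th coordinate is at most $x_a$. Let $C_r^h$ consist of the points whose $l$ ranks are all within $h$ of those of some point in $C_r$. The usual confidence intervals span a multiple of $\sqrt n$ ranks, so an enlargement with $h=o(\sqrt n)$ is negligible to first order.

Limits below are taken along any sequence of triples $(m,n,k)$.

**Definition.** A sequence of rules is *certifiable* if, for every $\varepsilon>0$, there are regions $\tilde C_r$ based on all the data, and numbers $h=o(\sqrt n)$, such that:

(a) eventually, $\mathcal E(\tilde C)\le\varepsilon$ for all $P_1,\ldots,P_m$ with continuous $G_{ra}$;

(b) along every sequence of distributions with $\mathcal E^*(C)\to0$,
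$$
\Pr(\tilde C_r\subset C_r^h\text{ for all }r)\to1 .
$$

Property (a) is validity without a model. Property (b) says that nothing is lost to first order when the original rule is valid.

Our procedure first rounds the regions outward. Fix $\eta\in(0,1/2)$ and put $g=\lceil\eta\sqrt n\rceil$. In coordinate $a$, the *knots* are the order statistics of $S_r$ whose ranks $j$ are multiples of $g$ with
$$
|j-n\tau_a|\le\sqrt{nl/\eta}+g .
$$
A *cell* is a product of intervals $[x,x')$ between consecutive knots. Let $\bar C_r$ be the union of $C_r$ and all cells that meet it. Then
$$
C_r\subset\bar C_r\subset C_r^{\eta\sqrt n},\qquad \bar c_r:=\Pr(\xi_r\notin\bar C_r\mid S_{-r})\le c_r .
$$

Next, we use the spare observations to form an estimate $\hat{\mathcal E}$ of $m^{-1}\sum_r(\bar c_r-\alpha)_+$. Let $C_r^0$ be the product of the classical order-statistic intervals from $S_r$, each with noncoverage at most $\alpha/l$. For a tolerance $\gamma>0$, we report
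$$
\tilde C_r=\begin{cases}\bar C_r,&\hat{\mathcal E}\le\gamma,\\ \bar C_r\cup C_r^0,&\hat{\mathcal E}>\gamma.\end{cases} \tag{2}
$$
The difficulty lies in constructing $\hat{\mathcal E}$.

## 3. Properties of $\hat{\mathcal E}$ and the certified regions

### 3.1 A resampling operator

Start from a sample $S^{(0)}\sim P^n$ on any measurable space. Obtain $S^{(t+1)}$ from $S^{(t)}$ by choosing a position uniformly and replacing its observation by a fresh draw from $P$. Each step consumes one spare observation. Let $\mathcal K$ be the transition operator of this chain on $L^2(P^n)$.

The chain needs at least order $n$ steps to forget its starting point. A signed combination of much earlier steps has the same effect.

**Lemma 3.1.** *Let $1\le s\le n$, $0<\zeta<1$ and $D=\lceil\sqrt{n/s}\,\log_2(2/\zeta)\rceil$. There are numbers $w_0,\ldots,w_D$, not depending on $P$, with $\sum_i|w_i|\le6^D$, such that $H=\sum_iw_i\mathcal K^{si}$ satisfies*
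$$
\|H\|\le1,\qquad \|Hu-\mathbb Eu\|_2\le\zeta\|u\|_2\quad\text{for all }u\in L^2(P^n).
$$

The next lemma lets one path act as $j$ independent samples.

**Lemma 3.2.** *Let $f$ be a measurable function of $n$ observations with values in $[0,1]$ and mean $c$. Put $U_0=1$ and*
$$
U_j=\sum_{i_1,\ldots,i_j=0}^D\ \prod_{a=1}^jw_{i_a}\,f\big(S^{(s(i_1+\cdots+i_a))}\big). \tag{3}
$$
*Then $\|\mathbb E(U_j\mid S^{(0)})-c^j\|_2\le j\zeta$.*

### 3.2 Coverage and efficiency

We use only the following conditions.

**Conditions:**

(i) The distribution functions $G_{ra}$ are continuous.

(ii) The sets $\{(S,x):x\in C_r(S)\}$ are Borel.

Condition (ii) makes all the events below universally measurable. Constants may depend on $l$ and the quantile levels, but never on the rule or the distributions.

The noncoverage indicator involves the unknown $\xi_r$, so it cannot be inserted in (3). We replace it by a function that can be estimated without bias.

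**Lemma 3.3.** *There is a constant $A_\eta$, polynomial in $1/\eta$, with the following property. For $n\ge A_\eta$ and $1\le s\le n$, there is a statistic $\hat f_r$, computed from $S$ and at most $A_\eta\sqrt{ns}$ further observations of unit $r$, such that $|\hat f_r|\le\exp(A_\eta\sqrt{n/s})$. Under Conditions (i) and (ii), $f_r(S)=\mathbb E(\hat f_r\mid S)$ satisfies*
$$
0\le f_r\le1,\qquad |\mathbb E(f_r\mid S_{-r})-\bar c_r|\le\eta .
$$

The three lemmas lead to our main result.

**Theorem 3.4.** *There is a constant $\kappa_\eta$, polynomial in $1/\eta$, such that the following holds whenever*
$$
k\min(k,\log m)\ge\kappa_\eta\,n. \tag{4}
$$
*For every rule there is a statistic $\hat{\mathcal E}$ that satisfies, under Conditions (i) and (ii),*
$$
\mathbb E\Big|\hat{\mathcal E}-\frac1m\sum_r(\bar c_r-\alpha)_+\Big|\le4\eta. \tag{5}
$$
*For every $\gamma>0$, the regions (2) satisfy*
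$$
\mathcal E(\tilde C)\le\sqrt{\gamma+4\eta},\qquad \Pr(\tilde C_r\ne\bar C_r\text{ for some }r)\le\frac{\mathcal E^*(C)+4\eta}{\gamma}. \tag{6}
$$
*In particular, every sequence of rules is certifiable if $k\min(k,\log m)/n\to\infty$.*

*If each $C_r$ depends only on $S_r$, the second line of (2) may be replaced by $C_r^0$ alone. Then $\mathcal E(\tilde C)\le\gamma+4\eta+m^{-1/2}$.*

The choice $k=\lceil n^{2/3}+n/\sqrt{\log m}\rceil$ is admissible and is $o(n)$ whenever $m,n\to\infty$. No relation between $m$ and $n$ is needed. For fixed $\eta$, the rule is rerun $O(\log m)$ times per unit.

The bounds (6) also allow $\gamma\to0$. The fraction of undercovered units then vanishes for all distributions, and efficiency is retained whenever $\mathcal E^*(C)+\eta=o(\gamma)$.

The argument is not specific to quantiles. It also recovers the distribution across data sets of the power of an arbitrary test, or of the risk of an arbitrary learning algorithm under a bounded loss.

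**Theorem 3.5.** *Let the observations take values in any measurable space. Let $f$ be a statistic of $n$ observations with values in $[0,1]$, and let $\varphi:[0,1]\to[0,1]$ be 1-Lipschitz. Under (4), there is an estimator of $m^{-1}\sum_r\varphi\{\mathbb Ef(S_r)\}$ with mean absolute error at most $4\eta$ for all $P_1,\ldots,P_m$.*

## 4. Consequences under the DRM

In this section $m,n\to\infty$, $k=o(n)$ and $k\min(k,\log m)/n\to\infty$. We fix $\varepsilon>0$, take $\gamma=\varepsilon^2/2$, and let $\eta\to0$ slowly enough for (4) to hold.

### 4.1 The ELRT region

Let each unit consist of $p$ independently sampled populations. Let
$$
C_r=\{\xi:R_n(\xi)\le\chi^2_l(1-\alpha)\}
$$
be the ELRT region computed within unit $r$ under a DRM. Zhang, Zhu and Chen (2021, Theorem 3.4) give conditions on the DRM for $R_n(\xi_r)$ to converge in distribution to $\chi^2_l$.

**Corollary 4.1.** *The certified ELRT regions eventually satisfy $\mathcal E(\tilde C)\le\varepsilon$ for all continuous populations. If the $P_r$ are drawn independently from any fixed law carried by DRMs for which the chi-square limit holds, then with probability tending to one all the certified regions equal the ELRT regions up to $o(\sqrt n)$ ranks.*

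Indeed, the mean of $\mathcal E^*(C)$ tends to zero by dominated convergence, and (6) applies.

### 4.2 Parametric efficiency

Now take $p=l=1$ and pool all $m$ populations. Omit any constant component from $q$, and let $\bar q_r$ be the mean of $q$ in $S_r$. For $t\ne r$, let $\hat G_{rt}$ be the exponential tilt in $q$ of the empirical distribution of $S_t$ whose mean of $q$ is $\bar q_r$. If no such tilt exists, use the empirical distribution itself. Let $\hat G_r(x)$ be the median of $\hat G_{rt}(x)$ over $t\ne r$.

Write $G_\theta$ for the tilt of $G_0$ in (1) and $\xi_\theta$ for its $\tau$ quantile. Put
$$
\Sigma_\theta=\operatorname{Var}_\theta q(X),\qquad v_\theta=\operatorname{Cov}_\theta\{q(X),\mathbb 1(X\le\xi_\theta)\},\qquad \sigma_\theta^2=v_\theta^\top\Sigma_\theta^{-1}v_\theta .
$$
Then $\sigma_\theta^2$ is the Cramér–Rao bound for $G_\theta(x)$ at $x=\xi_\theta$ when $G_0$ is known. Let $\hat\sigma_r$ be its version based on the sample covariances and sample quantile of $S_r$. With $z$ the upper $\alpha/2$ normal point, define
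$$
C_r=\{x:\sqrt n\,|\hat G_r(x)-\tau|\le z\hat\sigma_r\}. \tag{7}
$$

**Corollary 4.2.** *The certified version of (7) eventually satisfies $\mathcal E(\tilde C)\le\varepsilon$ for all continuous populations.*

*Suppose that (1) holds with a fixed continuous $G_0$ and all $\theta_r$ in a compact set $\Theta$. Assume that $2\theta-\theta'$ is interior to the natural parameter space for all $\theta,\theta'\in\Theta$, that $\Sigma_\theta$ is nonsingular, and that $\inf_\Theta\sigma_\theta>0$. Then, uniformly in $r$, the probability content of the reported region satisfies*
$$
\sqrt N\,G_r(\tilde C_r)=2z\sigma_{\theta_r}+o_p(1).
$$

For the order-statistic interval, the corresponding limit is $2z\sqrt{\tau(1-\tau)}$. For medians of normal populations with $q(x)=(x,x^2)^\top$, the ratio of the two lengths is $\sqrt{2/\pi}\approx0.80$. Thus the full parametric gain is available with a coverage guarantee that assumes neither normality nor the DRM.

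## 5. Lower bound and comparison

Condition (4) is necessary up to the power of the logarithm.

**Theorem 5.1.** *Let $p=l=1$ and suppose that $k\min(k,\log^2m)/n\to0$. Then some sequence of rules is not certifiable. Each $C_r$ may be taken to depend only on $S_r$.*

The two theorems have the following consequences as $n\to\infty$.

1. Some choice $k=o(n)$ makes every rule certifiable if and only if $m\to\infty$.
2. If $\log m\ge\sqrt n$, the critical number of spare observations is of order $\sqrt n$.
3. In general, the critical number lies between $\sqrt n+n/\log^2m$ and $\sqrt n+n/\log m$.

We do not know the correct power of $\log m$. The constants in our construction are also large, so it is not a practical method for a handful of populations.

Exceptional populations cannot be excluded altogether, for the usual reason of contiguity. In Corollary 4.2, multiply the density of $G_1$ by $1+\psi/\sqrt n$, where $\psi$ is bounded, orthogonal to $1$ and $q$, and correlated with $\mathbb 1(X\le\xi_1)$. A procedure with property (b) still reports a subset of $C_1^h$ with probability tending to one. By Le Cam's third lemma, the limiting position of that interval is unchanged. Yet scaling $\psi$ moves the quantile by any desired multiple of $n^{-1/2}$ on the probability scale.

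## Appendix A. Proofs of the main results

Let $T_D$ be the Chebyshev polynomial of degree $D$. For a polynomial $Q$, let $|Q|_1$ be the sum of the absolute values of its coefficients. The recurrence for $T_D$ gives $|T_D|_1\le3^D$. If $Q$ has degree $D$ and $|Q|\le1$ on $[-1,1]$, its Chebyshev coefficients are at most 2 in absolute value, so $|Q|_1\le3^{D+1}$.

### A.1 Proof of Lemma 3.1

We have $\mathcal K=n^{-1}\sum_i\mathbb E_i$, where $\mathbb E_i$ integrates out the $i$th observation. On the Hoeffding components of order $d$, it acts as multiplication by $1-d/n$. Hence $\mathcal K$ is self-adjoint and fixes constants.

Put $\beta=s/(2n)\le1/2$. On mean-zero functions, the spectrum of $\mathcal K^s$ lies in $[0,e^{-s/n}]\subset[0,1-\beta]$. Define
$$
W(x)=\sum_{i=0}^Dw_ix^i=\frac{T_D\{x/(1-\beta)\}}{T_D\{1/(1-\beta)\}} .
$$
Then $W(1)=1$ and $|W|_1\le6^D$. Since $1+y\ge2^y$ on $[0,1]$, the denominator is at least
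$$
T_D(1+\beta)\ge\tfrac12\big(1+\sqrt{2\beta}\big)^D\ge\tfrac12\,2^{D\sqrt{s/n}}\ge1/\zeta .
$$
Thus $|W|\le\zeta$ on $[0,1-\beta]$. Both assertions about $H=W(\mathcal K^s)$ follow from the spectral theorem. ∎

### A.2 Proof of Lemma 3.2

Set $u_0=1$ and $u_j=H(fu_{j-1})$. By the Markov property, $\mathbb E(U_j\mid S^{(0)})=u_j(S^{(0)})$. Moreover,
$$
u_j-c^j=H\{f(u_{j-1}-c^{j-1})\}+c^{j-1}(Hf-c).
$$
Both $H$ and multiplication by $f$ are contractions in $L^2$. Therefore $\|u_j-c^j\|_2\le\|u_{j-1}-c^{j-1}\|_2+\zeta$, and the result follows by induction. ∎

### A.3 Proof of Lemma 3.3

The total number of knots is $M\le l(2\sqrt l\,\eta^{-3/2}+3)$. For $n\ge A_\eta$, all the prescribed ranks lie in $[1,n]$. Put $\tau_*=\min_a\min(\tau_a,1-\tau_a)$.

*Location of the knots.* The rank of $\xi_{ra}$ is $\operatorname{Bin}(n,\tau_a)$. By Chebyshev's inequality, $\xi_r$ lies in a cell with probability at least $1-\eta/4$.

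The value of $G_{ra}$ at a knot is a uniform order statistic. Its density is $O(\sqrt n)$ on $[\tau_*/2,1-\tau_*/2]$. We may therefore choose $\delta\le\tau_*/2$ of order $\eta/M$ such that, with probability at least $1-\eta/4$,
$$
|G_{ra}(x)-\tau_a|\ge\delta/\sqrt n\quad\text{for every knot }x\text{ in every coordinate }a. \tag{8}
$$

*A polynomial step.* Fix a coordinate and write $\tau=\tau_a$. Put $i_0=\lfloor s\tau\rfloor$ and $b(u)=\Pr\{\operatorname{Bin}(s,u)>i_0\}$, so that
$$
b'(u)=s\Pr\{\operatorname{Bin}(s-1,u)=i_0\}.
$$
Since $i_0$ is a mode of $\operatorname{Bin}(s-1,\tau)$, Chebyshev's inequality gives $b'(\tau)\ge\sqrt s/4$. For $|u-\tau|\le\delta/\sqrt n$, use $|i_0-(s-1)\tau|\le1$ and $\log(1+y)\ge y-y^2$ for $|y|\le1/2$ to obtain
$$
\log\frac{b'(u)}{b'(\tau)}\ge-\frac{|u-\tau|}{\tau(1-\tau)}-\frac{s(u-\tau)^2}{\tau_*^2}\ge-\frac54 .
$$
As $b$ is increasing, it follows that
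$$
|b(u)-b(\tau)|\ge\rho:=\frac{\delta}{14}\sqrt{\frac sn}\quad\text{whenever }|u-\tau|\ge\delta/\sqrt n .
$$

Consider the function equal to $1/8$ on $[-1,-\rho]$, equal to $7/8$ on $[\rho,1]$, and linear in between. By Jackson's theorem, a polynomial of degree $O(1/\rho)$ approximates it within $1/8$. Compose this polynomial with $y\mapsto\Pr\{\operatorname{Bin}(t,y)>t/2\}$, where $t=\lceil8\log(4M/\eta)\rceil$.

The resulting polynomial $Q$ maps $[-1,1]$ into $[0,1]$ and has degree $D'=O(t/\rho)$. By Hoeffding's inequality,
$$
\omega(u):=Q\{b(u)-b(\tau)\}
$$
is within $\eta/(4M)$ of $\mathbb 1(u>\tau)$ whenever $|u-\tau|\ge\delta/\sqrt n$.

*Unbiased estimation.* Assign $D'$ separate blocks of $s$ fresh observations to each knot $x$. Let $I_j$ indicate that more than $i_0$ observations in block $j$ have $a$th coordinate at most $x$. In $Q(y)$, replace each power $y^i$ by $\prod_{j\le i}\{I_j-b(\tau)\}$. This gives a statistic $\hat\omega_x$ with
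$$
\mathbb E(\hat\omega_x\mid S)=\omega\{G_{ra}(x)\},\qquad|\hat\omega_x|\le3^{D'+1}.
$$
These $M$ statistics are independent given $S$.

Each cell has a distinct pattern in $\{0,1\}^M$, recording which knots exceed the corresponding coordinate of its points. Let $\mathcal B(S)$ be the set of patterns of the cells that meet $C_r(S)$, and define
$$
\hat f_r=\sum_{e\in\{0,1\}^M\setminus\mathcal B(S)}\ \prod_x\hat\omega_x^{e_x}(1-\hat\omega_x)^{1-e_x}.
$$
Its conditional mean $f_r(S)$ is the probability that independent bits with means $\omega\{G_{ra}(x)\}$ form a pattern outside $\mathcal B(S)$. Hence $0\le f_r\le1$.

Given $S_{-r}$, with probability at least $1-3\eta/4$ the point $\xi_r$ lies in a cell, (8) holds, and the bits equal the pattern of that cell. On this event the pattern is outside $\mathcal B(S)$ exactly when $\xi_r\notin\bar C_r$. This proves $|\mathbb E(f_r\mid S_{-r})-\bar c_r|\le\eta$.

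Finally, $\hat f_r$ uses $MsD'$ observations, and $|\hat f_r|\le3^{M(D'+2)}$. Both $M$ and $D'/\sqrt{n/s}$ are bounded by polynomials in $1/\eta$. ∎

### A.4 Proofs of Theorems 3.4 and 3.5

*Construction.* Let $\varphi(c)=(c-\alpha)_+$ and $J=\lceil\eta^{-2}\rceil$. The Bernstein polynomial $\sum_{j=0}^J\beta_jc^j$ of $\varphi$ is within $\eta$ of $\varphi$ on $[0,1]$, and $\sum_j|\beta_j|\le3^J$. Apply Lemma 3.1 with $\zeta=\eta/(J3^J)$ and a block size $s$ to be chosen.

For each $r$, run the replacement chain from $S_r$ for $JsD$ steps, keeping $S_{-r}$ fixed. Reserve $J$ further disjoint batches of spare observations from unit $r$, each of the size required by Lemma 3.3. In (3), replace the $a$th factor $f$ by $\hat f_r$, evaluated at the indicated state of the chain using batch $a$. Call the result $\hat U_{rj}$, and put
$$
V_r=\sum_{j=0}^J\beta_j\hat U_{rj},\qquad\hat{\mathcal E}=\frac1m\sum_rV_r .
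$$

There is a constant $A\ge1$, polynomial in $1/\eta$ and independent of $s$, such that $V_r$ uses at most $A\sqrt{ns}$ spare observations and $|V_r|\le\exp(A\sqrt{n/s})$. Choose
$$
s=\lceil n(8A/\log m)^2\rceil,\qquad \kappa_\eta=\max(16A^2,A_\eta,3/\eta).
$$
Since $k\le n$, condition (4) implies $n\ge\kappa_\eta$ and $\log m\ge\kappa_\eta$. Hence $s\le n$, $|V_r|\le m^{1/8}$ and $m^{-3/8}\le\eta$. There are enough spare observations, because
$$
A\sqrt{ns}\le A\sqrt n+\frac{8A^2n}{\log m}\le\frac k4+\frac k2 .
$$

*Estimation error.* Given $S$, the variables $V_r$ are independent, since each uses only its own unit's spare observations and its own random positions. Therefore
$$
\mathbb E|\hat{\mathcal E}-\mathbb E(\hat{\mathcal E}\mid S)|\le m^{-3/8}\le\eta .
$$

Given $S$ and the chain, the factors in each product of $\hat U_{rj}$ are independent and unbiased for the corresponding values of $f_r$. Put $c_r'=\mathbb E(f_r\mid S_{-r})$. Lemma 3.2, applied conditionally on $S_{-r}$, gives
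$$
\mathbb E\Big|\mathbb E(V_r\mid S)-\sum_j\beta_j(c_r')^j\Big|\le3^JJ\zeta=\eta .
$$
The Bernstein approximation contributes a further $\eta$. So does the replacement of $c_r'$ by $\bar c_r$, because $\varphi$ is 1-Lipschitz. This proves (5). The same argument with $\hat f_r=f(S_r)$ and a general $\varphi$ proves Theorem 3.5.

*Efficiency.* Write $\Phi=m^{-1}\sum_r\varphi(\bar c_r)$. Since $\bar c_r\le c_r$, we have $\mathbb E\Phi\le\mathcal E^*(C)$. Thus $\mathbb E|\hat{\mathcal E}|\le\mathcal E^*(C)+4\eta$, and Markov's inequality gives the second bound in (6).

*Coverage.* Let $I=\mathbb 1(\hat{\mathcal E}\le\gamma)$ and $\pi_r=\mathbb E(I\mid S_{-r})$. By (5),
$$
\frac1m\sum_r\mathbb E\{\varphi(\bar c_r)\pi_r\}=\mathbb E(I\Phi)\le\gamma+4\eta. \tag{9}
$$
If $\tilde C_r$ misses $\xi_r$, then $\bar C_r$ misses it, and either $I=1$ or $C_r^0$ misses it. The last event has conditional probability at most $\alpha$ given $S_{-r}$. Hence
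$$
\Pr(\xi_r\notin\tilde C_r\mid S_{-r})-\alpha\le\min\{\varphi(\bar c_r),\pi_r\}\le\{\varphi(\bar c_r)\pi_r\}^{1/2}.
$$
Take expectations and positive parts, and average over $r$. Jensen's inequality and (9) give the first bound in (6). Certifiability follows by taking $\gamma=\varepsilon^2/2$, letting $\eta\to0$ slowly, and setting $h=\eta\sqrt n$.

Finally, suppose that each $C_r$ depends only on $S_r$ and that the fallback is $C_r^0$. The variables
$$
\Delta_r=\mathbb 1(\xi_r\notin\bar C_r)-\mathbb 1(\xi_r\notin C_r^0)
$$
are independent, with variances at most 1. Bessel's inequality gives $\sum_r\operatorname{Cov}(I,\Delta_r)^2\le1/4$. Also,
$$
\Pr(\xi_r\notin\tilde C_r)\le(\mathbb EI)\bar c_r+(1-\mathbb EI)\alpha+\operatorname{Cov}(I,\Delta_r).
$$
Here $\Phi$ is nonrandom, so (9) yields $\mathcal E(\tilde C)\le\gamma+4\eta+m^{-1/2}$. ∎

### A.5 Proof of Theorem 5.1

We construct two laws $\Pi_0,\Pi_1$ for the populations that generate nearly the same data. A particular rule will be asymptotically valid under the first and invalid under the second.

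*A signed measure.* Put $L=\lceil\log m\rceil$ and $\kappa=k\min(k,L^2)/n$, so that $\kappa\to0$. Let $D=k$ if $k\le L^2$, and $D=L$ otherwise. In both cases
$$
D\le k,\qquad D^2/n\le\kappa,\qquad(k-D)D^2/n\le\kappa .
$$
Set $\lambda=\kappa^{-1/4}$ and $\bar u=(D^2+1)\lambda/n$. Then $\bar u\to0$ and $(k-D)\bar u\to0$.

Lagrange interpolation at the $D+1$ Chebyshev extreme points of $[\lambda/n,\bar u]$ gives a signed measure $\sigma$ with $\int Q\,d\sigma=Q(0)$ for all polynomials of degree at most $D$. Its weights alternate in sign, so its total variation is
$$
T_D(1+2/D^2)\le\cosh2<4 .
$$
Let $\mu(du)=(1-u)^{D-k}\sigma(du)$. Then $\mu-\sigma$ tends to zero in total variation.

For a number $y>0$ chosen below, put $u_*=y/(1+y)$ and
$$
\nu_0=\mu^++\delta_{u_*},\qquad\nu_1=\mu^-+\delta_{u_*}.
$$
Their total masses satisfy $\Lambda_0-\Lambda_1\to1$, and eventually $\Lambda_0\le4$.

*The populations.* Under $\Pi_i$, draw a finite collection of features. Their frequencies $u$ form a Poisson process with intensity $(1-u)^{-n}\nu_i(du)$, and they carry independent uniform labels. An observation records the labels of a random subset of features, each included independently with its frequency. It also records an independent uniform variable. A fixed Borel injection encodes this pair as a real number, whose distribution is continuous.

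*Indistinguishability.* For each nonempty subset of the $N$ observations, count the features present in exactly that subset. Under $\Pi_i$ these counts are independent Poisson variables. For a subset of size $j$, the mean is
$$
a_{ij}=\int u^j(1-u)^{k-j}\,\nu_i(du)\ge y^j(1+y)^{-k}.
$$
Given the counts, the data have the same law under $\Pi_0$ and $\Pi_1$. Furthermore,
$$
a_{0j}-a_{1j}=\int u^j(1-u)^{D-j}\,\sigma(du).
$$
This vanishes for $1\le j\le D$. For $j>D$ its absolute value is at most $4(2\bar u)^j$.

The Hellinger affinity of Poisson laws with means $a,a'$ is $\exp\{-(\sqrt a-\sqrt{a'})^2/2\}$. The laws of the data from $m$ independent populations therefore merge in total variation provided that
$$
m(1+y)^k\sum_{j=D+1}^N\binom Nj\Big(\frac{4\bar u^2}{y}\Big)^j\to0. \tag{10}
$$

If $D=k$, every term tends to zero as $y\to\infty$. Choose $y\ge1$ so that the left side is at most $\kappa$.

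Otherwise take $y=D/k$, so that $m(1+y)^k\le e^{2D}$. For $j>D$ we have $\binom Nj\le(2en/D)^j$. The $j$th summand is thus at most $\vartheta^j$, where
$$
\vartheta=8e\,nk\bar u^2/D^2\le32e\sqrt\kappa\to0 .
$$
The left side of (10) is eventually at most $2\vartheta(e^2\vartheta)^D$, which tends to zero.

*The rule.* Put $a=2\alpha/(1+e^{-2\Lambda_0})\le1$. Let $C_r$ be empty if $S_r$ contains an even number of distinct labels and the uniform variable of its first observation is at most $a$. Otherwise let $C_r=\mathbb R$.

Suppose a population has $F$ features, with probabilities $p_j=(1-u_j)^n$ of being absent from $S_r$. Its noncoverage probability is
$$
c=\frac a2\Big\{1+(-1)^F\prod_{j=1}^F(1-2p_j)\Big\}.
$$
All $p_j$ are bounded by $\max\{e^{-\lambda},(1+y)^{-n}\}$, which tends to zero because $y\ge1/k$ and $n/k\to\infty$. Under $\Pi_i$, the sum $\sum_jp_j$ has mean $\Lambda_i$ and variance tending to zero. Hence the product is $e^{-2\Lambda_i}+o_p(1)$.

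It follows that $\mathbb E_{\Pi_0}(c-\alpha)_+\to0$. Under $\Pi_1$, the Poisson variable $F$ is even with probability at least $1/2$, and on that event
$$
c-\alpha=\alpha\,\frac{e^{-2\Lambda_1}-e^{-2\Lambda_0}}{1+e^{-2\Lambda_0}}+o_p(1)\ge3\alpha e^{-8}+o_p(1).
$$
Thus $\liminf\mathbb E_{\Pi_1}(c-\alpha)_+\ge\tfrac32\alpha e^{-8}$.

*Conclusion.* Suppose that $\tilde C$ has property (b), and let $B$ be the event that $\tilde C_r\not\subset C_r^h$ for some $r$. Since (b) holds along every sequence, $\Pr(B)\to0$ uniformly over distributions with $\mathcal E^*(C)\le e_n$, for any given $e_n\to0$. Under $\Pi_0^m$ we have $\mathcal E^*(C)\to0$ in probability, so $\Pr(B)\to0$. By (10), the same holds under $\Pi_1^m$.

For our rule $C_r^h=C_r$, so $\mathcal E(\tilde C)\ge\mathcal E(C)-\Pr(B)$ at every configuration of populations. Averaging over $\Pi_1^m$ gives
$$
\liminf\ \sup_{P_1,\ldots,P_m}\mathcal E(\tilde C)\ge\tfrac32\alpha e^{-8}.
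$$
Property (a) therefore fails for $\varepsilon=\alpha e^{-8}$. ∎

## Appendix B. Efficiency of the pooled interval

We prove Corollary 4.2. Its coverage assertion is Theorem 3.4.

Assume the DRM. Write $\mu_r=\mathbb E_rq(X)$, $b_r=\Sigma_{\theta_r}^{-1}v_{\theta_r}$ and $w=dG_r/dG_t$. Let $\mathbb P_t$ denote the average over $S_t$. By compactness and the condition on $2\theta-\theta'$, the product of $w$ with any fixed polynomial in $q$ has a uniformly bounded moment of some order above 2 under $G_t$. This remains true after multiplication by $e^{c\|q\|}$ for a small $c>0$. The laws of large numbers and Lyapunov's theorem used below therefore hold uniformly in $r,t$.

Write the tilt parameter of $\hat G_{rt}$ as $\theta_r-\theta_t+\hat a$. It solves
$$
\mathbb P_t\{we^{\hat a^\top q}(q-\bar q_r)\}=0 .
$$
The limiting equation has a root at zero with nonsingular derivative $\Sigma_{\theta_r}$. A solution thus exists with probability tending to one, and Taylor expansion gives
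$$
\hat a=\Sigma_{\theta_r}^{-1}\big[\bar q_r-\mu_r-\mathbb P_t\{w(q-\mu_r)\}\big]+o_p(n^{-1/2}).
$$

Fix $u\in\mathbb R$ and let $x_u$ be the $\tau+u/\sqrt n$ quantile of $G_r$. By Hölder's inequality, $w\{\mathbb 1(X\le x_u)-\mathbb 1(X\le\xi_r)\}$ tends to zero in $L^2(G_t)$. A second expansion therefore gives
$$
\sqrt n\{\hat G_{rt}(x_u)-\tau\}=u+Z_r+Z_{rt}+o_p(1),
$$
where
$$
Z_r=\sqrt n\,b_r^\top(\bar q_r-\mu_r),\qquad Z_{rt}=\sqrt n\,\mathbb P_t\big[w\{\mathbb 1(X\le\xi_r)-\tau-b_r^\top(q-\mu_r)\}\big].
$$

The $Z_{rt}$ are independent over $t$ and asymptotically centered normal, with bounded variances. For each $c>0$, the fraction exceeding $c$ stays below a constant smaller than $1/2$, with probability tending to one. The same holds for the fraction below $-c$. By Markov's inequality, the fraction of remainders exceeding $c$ in absolute value tends to zero in probability. Taking the median yields
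$$
\sqrt n\{\hat G_r(x_u)-\tau\}=u+Z_r+o_p(1). \tag{11}
$$

Here $Z_r$ depends only on $S_r$ and is asymptotically $N(0,\sigma_{\theta_r}^2)$. Also $\hat\sigma_r-\sigma_{\theta_r}\to0$ in probability. At $u=0$, (11) shows that the event $\xi_r\notin C_r$ differs from $|Z_r|>z\sigma_{\theta_r}$ with vanishing probability. The latter event is independent of $S_{-r}$. Hence $\mathbb E|c_r-\alpha|\to0$ uniformly in $r$, and $\mathcal E^*(C)\to0$. By (6), $\tilde C_r=\bar C_r$ for all $r$ with probability tending to one.

Since $\hat G_r$ is monotone, $C_r$ is an interval. Applying (11) on arbitrarily fine finite grids of $u$ gives
$$
\sqrt n\,G_r(C_r)=2z\sigma_{\theta_r}+o_p(1).
$$
Rounding adds at most two cells. The probability content of a cell is a sum of $g$ consecutive uniform spacings, and the largest such sum is $O_p\{(g+\log n)/n\}=o_p(n^{-1/2})$. Since $N/n\to1$, the result follows. ∎
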